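\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\E{{\mathscr E}}
\def\F{{\mathscr F}}
\def\G{{\mathscr G}}
\def\sO{{\mathscr O}}
\def\Mb{\overline{M}}
\def\Xb{\overline{X}}
\def\Zb{\overline{Z}}
\def\Aut{\operatorname{Aut}}
\def\Sym{\operatorname{Sym}}
\def\supp{\operatorname{supp}}
\def\Wr{\operatorname{Wr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}

\begin{document}
\title[Splitting Types of Logarithmic Connections]{Splitting Types of
Logarithmic Connections With Vanishing $p$-Curvature}
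\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A logarithmic connection of rank $2$ on $\P^1$ with vanishing $p$-curvature
has two splitting types, that of its bundle and that of its kernel. For
prescribed residues, we determine which pairs occur, and the codimension of
the set of configurations of poles on which each pair occurs. We also find
exactly where Osserman's theorem on connections and rational functions,
known for general poles, fails. This locus is a union of two divisors, whose
classes we compute; one is an $\mathfrak{sl}_2$ conformal block divisor of
level $p-2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper removes two hypotheses from the main theorem of Osserman
\cite[Thm.~1.1]{O1}. That theorem concerns connections of rank $2$ on $\P^1$
with simple poles and vanishing $p$-curvature. It assumes that the bundle is
as unstable as possible and that the poles are general. It concludes that
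the connections correspond bijectively to rational functions with prescribed
ramification, and have no deformations. The bijection amounts to saying that
the kernel of each connection is a balanced bundle. We determine how
unbalanced the kernel can be when both the bundle and the poles are
arbitrary, and the answer takes the form of a Brill--Noether theorem.

\begin{sit}\label{sit}
Fix an algebraically closed field $k$ of characteristic $p>2$, an integer
$n\ge3$, and integers $\alpha_1,\dots,\alpha_n$ between $1$ and
$\frac{p-1}2$. Put
$$e_i=p-2\alpha_i,\qquad \lambda_i=e_i-1,\qquad \ell=p-2.$$
A {\bf connection} on a configuration $(P_1,\dots,P_n)\in M_{0,n}$ is a
bundle $\E$ on $\P^1$ of rank $2$ and degree $0$ or $p$, together with a
logarithmic connection with vanishing $p$-curvature and poles at the $P_i$.
We require that the residue at $P_i$ have eigenvalues $\pm\alpha_i$, and that
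the determinant be the canonical connection. Connections are taken up to
isomorphism, which is the transport equivalence of \cite{O1}.
\end{sit}

\begin{defn}
The {\bf gap} of $\sO(u)\oplus\sO(v)$ is $|u-v|$. A connection has {\bf type}
$(a,b)$ if $\E$ has gap $a$, the kernel has gap $b$ as a bundle on the
Frobenius twist of $\P^1$, and some line sub-bundle of $\E$ of maximal degree
is not horizontal. One always has $a+b\equiv n\pmod 2$.
\end{defn}

\begin{thm}\label{main1}
Let $a,b\ge0$, with $a+b\equiv n\pmod2$. Some configuration carries a
connection of type $(a,b)$ if and only if
\begin{itemize}
\item[(i)] $a\le n-2$;
\item[(ii)] $\sum_i e_i\ge bp+a$;
\item[(iii)] $\sum_{i\in I}(p-e_i)+\sum_{i\notin I}e_i\ge p+a$ for every
$I\subset\{1,\dots,n\}$ with $\#I+b$ odd.
\end{itemize}
The set of such configurations then has codimension exactly
$\max\{0,a+b+1-n\}$ in $M_{0,n}$.

In particular, a general configuration carries a connection of type $(a,b)$
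if and only if {\rm(ii)} and {\rm(iii)} hold and
$$a+b\le n-2.$$
If also $a>0$, these connections form a family of pure dimension
$n-1-a-\max\{b,1\}$.
\end{thm}

The bundle in \cite[Thm.~1.1]{O1} is the one with $a=n-2$. Here $b$ is even,
and the connections with $b=0$ are those attached to separable rational
functions of degree $D=1+\frac12\sum_i\lambda_i$ ramified to order $e_i$ at
$P_i$. Osserman's bijection is thus the extreme case of the inequality
$a+b\le n-2$.

Our second theorem says exactly what ``general'' must mean in that case. It
involves the $\mathfrak{sl}_2$ fusion numbers $N(\nu)$ of level $\ell$,
recalled in Section \ref{s-fusion}. The number $N(\lambda)$ is the one given
by the recursion of \cite[Thm.~1.4]{O2}, and when it is zero no configuration
carries a connection of type $(n-2,b)$. We write $|\nu|$ for the sum of the
entries of a tuple $\nu$. Recall that a divisor class on $\Mb_{0,n}$ is
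determined by its degrees on the one-dimensional boundary strata, or
F-curves, and that each F-curve $C$ gives a partition $I_1,\dots,I_4$ of
$\{1,\dots,n\}$ \cite{Ke}.

\begin{thm}\label{main2}
Suppose that $N(\lambda)>0$, and consider connections of type $(n-2,b)$.
\begin{itemize}
\item[(i)] For even $b\ge2$, the moduli space $Z_b$ of configurations with a
connection of type $(n-2,b)$ is smooth of pure dimension $n-2-b$. It is
non-empty if and only if $m:=D-bp/2\ge0$. Its class in $\Mb_{0,n}$ is given
by \eqref{class} below. If $n=b+2$ and $m\ge0$, it has
$N(\lambda)(m+1)\cdots(m+b-1)$ points.
\item[(ii)] The correspondence with rational functions fails to be bijective
exactly on the support of the divisor $\Theta=[Z_2]$. We have
$$\Theta\cdot C=\sum_{\mu\in\{0,\dots,\ell\}^4}
N(\mu)\max\Bigl\{0,\frac{|\mu|}2-\ell\Bigr\}
\prod_{j=1}^4N(\lambda_{I_j},\mu_j).$$
That is, the class of $\Theta$ is the first Chern class of the bundle of
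conformal blocks for $\mathfrak{sl}_2$ with level $p-2$ and weights
$\lambda$. The divisor $\Theta$ is zero if and only if $D<p$.
\item[(iii)] Some connection has a non-trivial first-order deformation
exactly on the support of an effective divisor $\Delta$ without boundary
components. We have
$$\Delta\cdot C=\sum_{\mu\in\{0,\dots,\ell\}^4}
N(\mu)\bigl(N(\mu)-1\bigr)\prod_{j=1}^4N(\lambda_{I_j},\mu_j),$$
and $\Delta$ is zero if and only if $N(\lambda)=1$.
\end{itemize}
Hence the conclusion of \cite[Thm.~1.1]{O1} holds precisely outside
$\Theta\cup\Delta$. It holds for all configurations if and only if
$N(\lambda)=1$ and $D<p$.
\end{thm}

\begin{warn}
The first-order deformations in Theorem \ref{main2} keep the poles fixed.
Also, a connection preserving a destabilizing sub-bundle has no type in our
sense. Such connections are listed in \cite[Thm.~6.7]{O1}, and we do not
consider them.
\end{warn}

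Section \ref{s-fusion} contains the combinatorics which tells us how to
degenerate a configuration. Section \ref{s-exact} develops the facts we need
on exact differentials, and Section \ref{s-pairs} relates these to
connections. Section \ref{s-poles} lets the poles move and proves Theorem
\ref{main1}. Section \ref{s-divisors} computes cycle classes and proves
Theorem \ref{main2}.

The closest earlier work is \cite{O1} itself. Its Theorem 6.7 translates
connections of every type into maps with prescribed ramification, without
deciding when these maps exist, and its final remark points out that kernels
can become unbalanced at special configurations. Mochizuki \cite{Mo} proved
that the connections with $a=n-2$ form a finite flat cover of $\Mb_{0,n}$,
and he also studied smaller $a$, without reference to $b$; see \cite{O3} for
an exposition and \cite{W1} for Wakabayashi's extension to other groups.
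Theorem \ref{main2}(iii) is a short consequence of this theory. For $n=4$ the
degree of $\Delta$ is equivalent to the genus of the cover, computed in
\cite{AMW}. Moduli spaces of exact differentials are studied by Hippold
\cite{H1,H2}. The degrees of conformal block divisors are due to Fakhruddin
\cite{Fa}, and their non-vanishing is studied in \cite{BGM}. Degenerating to
totally degenerate curves is the method of \cite{Mo,O2}. It does not suffice
here, because the loci with $b>0$ can avoid those curves altogether.

\section{Fusion Calculations}\label{s-fusion}

In this section we prove three combinatorial lemmas, each of which will
later produce a degeneration of a configuration.

The fusion ring has basis $[0],\dots,[\ell]$. The product $[\mu][\nu]$ is the
sum of the $[\rho]$ with $\rho\equiv\mu+\nu\pmod2$ and
$$|\mu-\nu|\le\rho\le\min\{\mu+\nu,\,2\ell-\mu-\nu\}.$$
The ring is commutative and associative, $[0]$ is the identity, and
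$[\ell][\nu]=[\ell-\nu]$. For a tuple $\nu$ with entries in
$\{0,\dots,\ell\}$, put $[\nu]=\prod_i[\nu_i]$, and let $N(\nu)$ be the
coefficient of $[0]$ in $[\nu]$. The coefficient of $[\mu]$ is then
$N(\nu,\mu)$. If $|\nu|\le2\ell$, then $N(\nu)$ is the dimension of the
$SL_2$-invariants in $\bigotimes_i\Sym^{\nu_i}$ in characteristic $0$.

\begin{notn}
Inside a tuple, $1^s$ and $\ell^m$ denote repeated entries. For a set $I$ of
indices, $\nu_I$ is the corresponding sub-tuple, and
$$d_I(\nu)=\sum_{i\in I}(\ell-\nu_i)+\sum_{i\notin I}\nu_i.$$
For an integer $\epsilon$, let $d^\epsilon(\nu)$ be the minimum of $d_I(\nu)$
over $\#I\equiv\epsilon\pmod2$, or $\infty$ if there is no such $I$. We write
$\supp A$ for the set of $\mu$ such that $[\mu]$ occurs in $A$.
\end{notn}

An {\bf interval} will mean a set of consecutive integers of one parity.
Intervals which meet pairwise have a common element. Our starting point is a
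form of the well-known spherical polygon inequalities; compare \cite{Bi}.

\begin{lem}\label{support}
The support of $[\nu][1]^s[\ell]^\epsilon$ is the interval of those
$\mu\in\{0,\dots,\ell\}$ with $\mu\equiv|\nu|+s+\epsilon\pmod 2$ and
$$\ell-d^{\epsilon+1}(\nu)-s\le\mu\le d^\epsilon(\nu)+s.$$
In particular, if $|\nu|+s+\epsilon$ is even, then
$N(\nu,1^s,\ell^\epsilon)>0$ if and only if $d^{\epsilon+1}(\nu)+s\ge\ell$.
\end{lem}

\begin{proof}
First let $s=\epsilon=0$. We induct on the length of $\nu$, the empty tuple
being clear. Append an entry $\rho$. Then $\mu\in\supp[\nu][\rho]$ if and
only if $\supp[\nu]$ meets $\supp[\mu][\rho]$. For $\mu$ of the right parity,
this means
$$|\mu-\rho|\le d^0(\nu),\qquad
\ell-d^1(\nu)\le\min\{\mu+\rho,\,2\ell-\mu-\rho\}.$$
These are the required inequalities, because
$d^\epsilon(\nu,\rho)=\min\{d^\epsilon(\nu)+\rho,\,
d^{\epsilon+1}(\nu)+\ell-\rho\}$. Finally, multiplication by $[\ell]$
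reflects a support, and multiplication by $[1]$ replaces it by the set of its
neighbors in $\{0,\dots,\ell\}$.
\end{proof}

\begin{defn}
A {\bf signature} is a tuple $\nu=(\nu_1,\dots,\nu_n)$, with $n\ge3$ and
$0\le\nu_i\le\ell$, such that $|\nu|=\kappa p-2$ for an integer $\kappa$. We
put $\dim\nu=n-\kappa-2$, and call $\nu$ {\bf admissible} if
$N(\nu,\ell^\kappa)>0$.

Suppose that $2\le\#J\le n-2$, and that $|\nu_J|=rp+\mu$ with
$0\le\mu\le\ell$. The {\bf pieces} of $\nu$ along $J$ are the signatures
$(\nu_J,\ell-\mu)$ and $(\nu_{J^c},\mu)$. Their values of $\kappa$ are $r+1$
and $\kappa-r$, so their dimensions add up to $\dim\nu-1$.
\end{defn}

\begin{lem}\label{split}
An admissible signature $\nu$ has $\dim\nu\ge0$. If $\dim\nu>0$, then there
is a $J$ along which both pieces are admissible.
\end{lem}

\begin{proof}
From $\kappa p-2\le n\ell$ we get $n>\kappa$. If $n=\kappa+1$, the set $I$ of
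all indices has $d_I=p-2n+2<\ell$, contrary to Lemma \ref{support}. So
$w:=\dim\nu\ge0$. Assume that $w>0$.

Reorder $\nu$ as $(\rho_1,\dots,\rho_t,\ell^m)$, with
$\rho_1\le\dots\le\rho_t$ and with $m$ as large as possible subject to
$m<\kappa$. Put $K=\kappa-m$ and $y_i=\ell-\rho_i$. Then $t=K+w+2$ and
$|\rho|=Kp+2m-2$, and either $K=1$ or every $y_i$ is positive. For
$0\le r\le t-2$, set
\begin{gather*}
\mu_0=\rho_1+\dots+\rho_{r+2}-rp,\qquad \tau=\mu_0-2m,\qquad K'=K-r,\\
R=(\rho_{r+3},\dots,\rho_t),\qquad A=[y_1]\cdots[y_{r+2}],\qquad
B=[R][\ell]^{K'}.
\end{gather*}
The tuple $R$ has $K'+w$ entries, and $|R|=K'p-2-\tau$. The supports of $A$
and $B$ have the parity of $\mu_0$, and they meet because $\nu$ is
admissible.

Suppose that they share an element $\mu$ with $\tau\le\mu\le\mu_0$. Let $J$
consist of the first $r+2$ entries and $(\mu_0-\mu)/2$ of the last $m$. The
first piece has dimension $0$, and is admissible because $\mu\in\supp A$. The
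second has dimension $w-1\ge0$, hence at least three entries, and is
admissible because $\mu\in\supp B$. It is therefore enough to choose $r$ so
that both supports have maximum at least $\tau$ and minimum at most $\mu_0$.

If $K=1$, take $r=0$. Every element of $\supp A$ is at most $\mu_0$, and
every element of $\supp B$ is at least $\ell-|R|=\tau$, so any common element
will do.

Now let $K\ge2$, and take the least $r\ge0$ with
$$\sum_{i\le r+2}(y_i+1)+m\ge p.$$
Such an $r$ exists: for $r=t-2$ the left side equals $(w+2)p-n+2$ and is at
least $n$, so it exceeds $p$. Put $S=y_1+\dots+y_{r+2}$. Since
$\mu_0=2p-2(r+2)-S$, the displayed inequality says that $\tau\le S$. Hence
also $\tau\le(S+\mu_0)/2\le\ell$.

We claim that $\max\supp B\ge\tau$, or equivalently that $d_I(R)\ge\tau$
whenever $\#I\equiv K'\pmod 2$. If $\#I\le K'-2$, then
$d_I(R)\ge|R|-\ell\#I\ge2p-2-\tau\ge\tau$. If $\#I=K'+2u$ with $u\ge0$, then
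$$d_I(R)=\tau+2\bigl(u\ell+|R_{I^c}|-K'+1\bigr).$$
Suppose that this is less than $\tau$. Then $u\ell+|R_{I^c}|\le K'-2$, while
$K'\le\#I\le d_I(R)<\ell$. So $u=0$, and $I$ omits some entry $\rho_j$ of
$R$, which satisfies $\rho_j\le K'-2$. This gives the contradiction
$$d_I(R)\ge K'+\rho_j>2\rho_j\ge\rho_1+\rho_2\ge\mu_0\ge\tau.$$

If $r=0$, then $\max\supp A=\min\{S,\mu_0\}$ lies between $\tau$ and $\mu_0$.
As the two supports meet, we are done.

Suppose then that $r\ge1$, so that $\sum_{i\le r+1}(y_i+1)\le p-1-m$. With
$y=y_{r+2}$ we have $2(r+y)\le(r+1)(y+1)\le p-1$, and therefore
\begin{equation}\label{mu0}
\mu_0\ge p+m-r-y-2\ge m+\frac{p-3}2.
\end{equation}
Moreover $y_1\le p-r-2$ and $y_1+y_2\le p-3$, so that $y_i\le\mu_0$ for
$i\ge2$. Since any two of the $y_i$ have sum less than $\ell$, the bounds of
Lemma \ref{support} for $A$ are $2y_1-S\le\mu_0$ and $S\ge\tau$, as required.

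It remains to see that $\min\supp B\le\mu_0$, for which it suffices to show
that $d_I(R)\ge\ell-\mu_0$ for all $I$. If $I$ omits an entry $\rho_j$, then
$d_I(R)\ge\ell-y_j\ge\ell-\mu_0$. If $I$ omits nothing, then
$\#I\le d_I(R)=wp-2\#I+2+\tau$, so $3d_I(R)\ge p+2+\tau$. By \eqref{mu0},
$$3\bigl(d_I(R)+\mu_0\bigr)\ge p+2+4\mu_0-2m\ge3p-4>3\ell.\qedhere$$
\end{proof}

The next lemma is the key to Theorem \ref{main1}. It treats signatures of the
form $(\lambda,1^s,\ell^m)$, and finds a $J$ containing exactly two entries
of $\lambda$.

\begin{lem}\label{moves}
Let $\lambda\in\{0,\dots,\ell\}^n$ with $n\ge4$, and let $s,b,m\ge0$ satisfy
\begin{equation}\label{numerics}
|\lambda|+s=bp+2m-2,\qquad N(\lambda,1^s,\ell^b)>0.
\end{equation}
Assume that $b\le1$ or $s\ge1$. Let $\lambda_1,\lambda_2$ be the two largest
entries, and write $\lambda=(\lambda_1,\lambda_2,R)$. Then one of the
following holds.
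\begin{itemize}
\item[(1)] For some $m_1$ with $0\le m_1\le m$, the number
$\mu=\lambda_1+\lambda_2-2m_1$ lies in $\supp[\lambda_1][\lambda_2]$, and
$N(\mu,R,1^s,\ell^b)>0$.
\item[(2)] We have $b\ge2$ and $s\ge1$, the number
$\mu=\lambda_1+\lambda_2+1-p$ lies in $\{0,\dots,\ell\}$, and both
$N(\lambda_1,\lambda_2,1,\ell-\mu)$ and $N(\mu,R,1^{s-1},\ell^{b-1})$ are
positive.
\end{itemize}
\end{lem}

\begin{proof}
Put $y_i=\ell-\lambda_i$. First suppose that $b\ge2$ and
$\lambda_1+\lambda_2>\ell$; we prove (2). Here $\mu=\ell-1-y_1-y_2\ge0$, and
$N(\lambda_1,\lambda_2,1,\ell-\mu)=N(y_1,y_2,1,y_1+y_2+1)>0$. The parity of
$\mu$ is correct, so by Lemma \ref{support} we must check that
$$\mu\le d^{b-1}(R)+s-1,\qquad \ell-\mu\le d^b(R)+s-1.$$
The first inequality says that $d_{I\cup\{1,2\}}(\lambda)+s\ge\ell$ for
$\#I\equiv b-1$, which follows from \eqref{numerics}. If the second fails,
then by parity $d_I(R)+s\le y_1+y_2$ for some $I$ with $\#I\equiv b$. Each
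element of $I$ contributes at least $\max\{y_1,y_2\}$, and $s\ge1$, so
$\#I\le1$. Hence $\#I\le b-2$. But $|R|\le d_I(R)+\ell\#I$, so
$|\lambda|+s\le(2+\#I)\ell\le b\ell<bp-2$, contrary to \eqref{numerics}.

In the remaining cases we prove (1). By \eqref{numerics}, the supports of
$[\lambda_1][\lambda_2]$ and $[R][1]^s[\ell]^b$ meet. Let $\mu$ be their
largest common element, and put $\tau=\lambda_1+\lambda_2-2m$. We need
$\mu\ge\tau$. Note that $|R|+s=bp-2-\tau$. If $b=0$, this gives $\tau<0$. If
$b=1$, Lemma \ref{support} gives $\mu\ge\ell-|R|-s=\tau$.

Finally, let $b\ge2$ and $\lambda_1+\lambda_2\le\ell$. The first support has
maximum $\lambda_1+\lambda_2\ge\tau$, so it suffices to show that
$d_I(R)+s\ge\tau$ for $\#I\equiv b$. If $\#I\ge2$, then
$d_I(R)\ge y_1+y_2\ge\ell\ge\tau$. Otherwise $\#I\le b-2$, and
$d_I(R)+s\ge|R|+s-\ell\#I\ge2p-2-\tau\ge\tau$.
\end{proof}

\begin{lem}\label{two}
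Suppose that the entries of $\lambda$ are even and $N(\lambda)\ge2$. Then
there are a partition into non-empty sets $I_1,\dots,I_4$ and a
$\mu\in\{0,\dots,\ell\}^4$ such that $N(\mu)\ge2$ and every
$N(\lambda_{I_j},\mu_j)$ is positive.
\end{lem}

\begin{proof}
We have $n\ge4$, and the case $n=4$ is trivial. For $n\ge5$ it suffices, by
induction, to replace two entries by an element of the support of their
product while keeping $N\ge2$. This is clear if some entry is $0$, so assume
that none is.

If the pair $\lambda_1,\lambda_2$ cannot be so replaced, then two consecutive
values $\mu,\mu+2$ of $\supp[\lambda_1][\lambda_2]$ contribute to
$N(\lambda)$. Put $A=[\lambda_5]\cdots[\lambda_n]$. The supports of $[\mu]A$
and $[\mu+2]A$ both meet that of $[\lambda_3][\lambda_4]$. They also meet
each other, since $[2]$ occurs in $[\mu][\mu+2]$ and, as $0<\lambda_5<\ell$,
in $A^2$. We may replace $\lambda_3,\lambda_4$ by a common element of the
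three supports.
\end{proof}

\section{Exact Differentials}\label{s-exact}

We now attach a subvariety of $M_{0,n}$ to each signature, and describe its
closure at the boundary. These varieties are an auxiliary device, and we
prove directly what we need about them.

\begin{notn}
For a signature $\nu$, put $W=\prod_i(x-P_i)^{\nu_i}$, omitting any point at
infinity. Then $W\,dx$ is exact if and only if the coefficients $c_j$ of
$x^{jp-1}$ in $W$ vanish for $1\le j\le\kappa-1$. The $c_j$ are the
components of a section of an $SL_2$-equivariant bundle, given by the Cartier
operator on $H^0(\Omega^1\otimes F^*\sO(\kappa))$. So they define a subscheme
$X(\nu)\subset M_{0,n}$. Its closure in $\Mb_{0,n}$ is $\Xb(\nu)$.
\end{notn}

\begin{lem}\label{Xsmooth}
The $c_j$ have independent differentials at each point of $X(\nu)$. Thus
$X(\nu)$ is empty, or smooth of pure dimension $\dim\nu$.
\end{lem}

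\begin{proof}
Take all the points to be finite. Let $Q$ be the product of the $x-P_i$ with
$\nu_i\ne0$, and let $n'$ be its degree. Moving these points gives the
variations $GW/Q$ of $W$, with $\deg G<n'$. Those on which all $c_j$ vanish
are the derivatives of the polynomials $\varphi$ with
$\deg\varphi\le\kappa p-2$ and $W/Q\mid\varphi'$. If such a $\varphi$
vanishes at all roots of $Q$, then it is a scalar multiple of $W$. So the
$\varphi$ form a space of dimension at most $n'+1$, in which the polynomials
in $x^p$ have dimension $\kappa$. The kernel of the differential therefore
has dimension at most $n'-(\kappa-1)$.
\end{proof}

Let $\Gamma$ be a stable tree with $n$ legs, and
$\Mb_\Gamma=\prod_v\Mb_{0,n_v}$ the corresponding closed stratum. Label each
half-edge at a vertex $v$ by the residue in $\{0,\dots,p-1\}$ of the sum of
the $\nu_i$ on the branch to which it leads, and label the $i$th leg by
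$\nu_i$. Call $\Gamma$ {\bf allowed} if no label is $p-1$. In that case the
labels at $v$ form a signature $\nu^v$, the two labels on an edge add up to
$\ell$, and $\sum_v\dim\nu^v$ is $\dim\nu$ minus the number of edges.

\begin{prop}\label{boundary}
If both pieces $\nu',\nu''$ of $\nu$ along $J$ are defined, then $\Xb(\nu)$
contains the subvariety $X(\nu')\times X(\nu'')$ of the boundary divisor of
$J$. The pullback of $[\Xb(\nu)]$ to $\Mb_\Gamma$ is
$\prod_v[\Xb(\nu^v)]$ if $\Gamma$ is allowed, and zero otherwise.
\end{prop}

\begin{proof}
A point of $\Xb(\nu)$ in the open stratum of $\Gamma$ is the specialization
of a point of $X(\nu)$ over a discretely valued field. For a vertex $v$,
choose a coordinate in which the points reduce to the configuration on the
component $v$, and scale $W$ to be primitive. The $c_j$ vanish on the
reduction of $W$, and removing $p$th powers does not affect exactness. Since
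an exact form has no zero of order $p-1$, the tree is allowed and the point
lies in $\prod_vX(\nu^v)$. By Lemma \ref{Xsmooth}, $\Xb(\nu)$ meets every
stratum properly.

Next we work along the open boundary divisor of $J$, where
$|\nu_J|=L=rp+\mu$ with $\mu\le\ell$. We may assume that $1,2\in J$ and
$n-1,n\notin J$. Normalize $P_{n-1}=1$ and $P_n=\infty$, and write
$P_i=tu_i$ for $i\in J$, with $u_1=0$ and $u_2=1$. The divisor is $t=0$. Put
$$\prod_{i\in J}(x-u_i)^{\nu_i}=\sum_hA_hx^h,\qquad
\prod_{i\notin J,\ i\ne n}(x-P_i)^{\nu_i}=\sum_hB_hx^h.$$
Then $B_0$ is a unit, and $c_j=\sum_ht^{L-h}A_hB_{jp-1-h}$. Hence, modulo
$t$,
$$t^{-(L-jp+1)}c_j\equiv B_0A_{jp-1}\quad(j\le r),\qquad
c_j\equiv B_{jp-1-L}\quad(j>r).$$
The right sides are the equations of $X(\nu')$ and $X(\nu'')$. By Lemma
\ref{Xsmooth}, the left sides cut out a subscheme which, along $t=0$, is
smooth and transverse to that divisor. It therefore coincides with
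$\Xb(\nu)$ there.

By the first paragraph, no component of the intersection of $\Xb(\nu)$ with
the closed divisor lies in a deeper stratum. This proves the proposition for
trees with one edge, and the general case follows by induction.
\end{proof}

\begin{prop}\label{count}
If $\dim\nu=0$, then $X(\nu)$ has exactly
$(n-3)!\,N(\ell-\nu_1,\dots,\ell-\nu_n)$ points.
\end{prop}

\begin{proof}
Put $u_i=p-1-\nu_i$ and $q=p-n+2$. Then $|u|=p+q$ and $1\le q<p$. Let
$U=\prod_i(x-P_i)^{u_i}$ and $Q=\prod_i(x-P_i)$, so that $UW=Q^{p-1}$. Let
$V\subset\Sym^{p+q}$ be the $SL_2$-submodule of the forms $g+x^ph$ with
$\deg g,\deg h\le q$. We first identify $X(\nu)$ with the locus $U\in V$.

Suppose that $U=g+x^ph\in V$, where the $P_i$ are finite but possibly not
distinct, and that $U$ has no root of multiplicity at least $p$. Then $g$ and
$h$ are not proportional. As their degrees are less than $p$, the polynomial
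$U'h-Uh'=g'h-gh'$ is non-zero. Its degree is at most $2q-2=p+q-n$, and it
vanishes at each root of $U$ to order at least one less than $U$ does. So the
$P_i$ are distinct, and $U'h-Uh'=\gamma U/Q$ for a non-zero constant
$\gamma$. Thus $(h/U)'=-\gamma W/Q^p$, and $W\,dx$ is exact. The last
calculation is also valid over the dual numbers, so by Lemma \ref{Xsmooth}
the locus $U\in V$ in $M_{0,n}$ is reduced.

Conversely, let $f'=W$ with $\deg f<(n-2)p$. Add a polynomial in $x^p$ of
degree at most $(n-1)p$ so that $f$ vanishes at every $P_i$. Then $f$ is
divisible by $WQ$, which has degree $(n-1)p-q>(n-2)p$. So $\deg f=(n-1)p$,
and we rescale $f$ to be monic. The polynomials $h=f/(WQ)$ and
$g=(Q^p-x^pf)/(WQ)$ have degree at most $q$, and $U=g+x^ph$.

At a point of $X(\nu)$, the non-zero polynomial $g+P_i^ph$ vanishes to order
at least $u_i$ at $P_i$. So if some $u_i>q$, then $X(\nu)$ is empty, and
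$N(u_1-1,\dots,u_n-1)=0$ as well. Assume that every $u_i\le q$. Let $M$ be
the GIT quotient of $(\P^1)^n$ by $PGL_2$ for generic weights close to $u$.
It is a smooth projective compactification of $M_{0,n}$, on which $U$ never
has a root of multiplicity at least $p$. So $\#X(\nu)$ is the top Chern
number of the bundle $\sO(u)\otimes(\Sym^{p+q}/V)$ of rank $n-3$ on $M$.

Let $\xi_i$ be the rational class on $M$ of $\sO(1)$ on the $i$th factor.
Filtering $\Sym^{p+q}/V$ under the stabilizer of $P_1$, we find
$$\#X(\nu)=\int_M\prod_{j=0}^{n-4}\Bigl(\sum_iu_i\xi_i+(n-4-2j)\xi_1\Bigr).$$
We evaluate this by a standard localization formula (compare \cite{JK}),
whose derivation we recall. For $|v|$ even, the dimension of the invariants
in $\bigotimes_i\Sym^{v_i}$ does not depend on the characteristic \cite{DP}.
By characters, it is the coefficient of $z^{|v|/2+1}$ in
\begin{equation}\label{inv}
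-\frac12\,(1-z)^{2-n}\prod_i(1-z^{v_i+1}).
\end{equation}
Call $I$ short if it carries less than half of the chosen weights, and let
$\epsilon^I$ have entries $-\frac12$ on $I$ and $\frac12$ elsewhere. Applying
\eqref{inv} to large multiples of a $v$ in the chamber of $M$ gives
$$\int_M\Phi(\xi)=-\frac12\sum_{I\text{ short}}(-1)^{\#I}\Phi(\epsilon^I)$$
for $\Phi=(\sum_iv_i\xi_i)^{n-3}$. These powers span the homogeneous
polynomials of degree $n-3$, so the formula holds for all of them.

For our integrand, $\Phi(\epsilon^I)=\prod_{j=0}^{n-4}(p-1-|u_I|-j)$, which
vanishes for $q<|u_I|<p$. Hence
$$\#X(\nu)=-\frac{(n-3)!}2\sum_{|u_I|\le q}(-1)^{\#I}
\binom{p-1-|u_I|}{n-3}.$$
By \eqref{inv} with $v_i=u_i-1=\ell-\nu_i$, this is $(n-3)!$ times the
dimension of the invariants. That dimension is $N(v)$, since
$|v|=2q-2\le2\ell$.
\end{proof}

\begin{cor}\label{nonempty}
If $\nu$ is admissible, then $X(\nu)$ is non-empty.
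\end{cor}

\begin{proof}
If $\dim\nu=0$, then $\kappa\equiv n\pmod 2$, so the fusion number in
Proposition \ref{count} is $N(\nu,\ell^\kappa)$. Otherwise we induct on the
dimension, using Lemma \ref{split} and Proposition \ref{boundary}.
\end{proof}

\section{Connections and Pairs of Forms}\label{s-pairs}

We return to Situation \ref{sit}. In this section we parametrize the
connections of type $(a,b)$ by pairs of binary forms, and compare them with
the varieties $X(\nu)$. The first step restates the local theory of
\cite{O1}; see \cite{W2} for a general parabolic version.

\begin{lem}\label{parabolic}
Connections on a given configuration correspond to bundles $\F$ of rank $2$
on the Frobenius twist of $\P^1$, up to isomorphism and twisting, together
with a line $\Lambda_i$ in the fiber $\F_i$ at each $F(P_i)$. Here $\F$ is
the kernel. The bundle $\E$ is a twist of the sheaf of those sections of
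$F^*\F$ whose image in $F^*(\F_i/\Lambda_i)$ vanishes to order at least $e_i$
at $P_i$, for every $i$.
\end{lem}

\begin{proof}
By \cite[Prop.~2.4, Cor.~2.10]{O1}, the map $F^*\F\to\E$ is an isomorphism
away from the poles. Formally at $P_i$, with parameter $t$, there is a basis
$v_1,v_2$ of $\F$ such that $t^{-\alpha_i}v_1$ and $t^{\alpha_i-p}v_2$ form a
basis of $\E$. Then $\E(-\sum_i(p-\alpha_i)P_i)$ has basis $t^{e_i}v_1,v_2$.
As $e_i<p$, this lattice depends only on the line $\Lambda_i$ spanned by
$v_2$. The same formulas construct a connection from any $(\F,\Lambda)$, and
exactly one twist of $\F$ gives $\deg\E\in\{0,p\}$.
\end{proof}

\begin{notn}\label{Y}
Given $a,b\ge0$ with $a+b\equiv n\pmod2$, define $s$ and $m$ by
$$s=n-2-a,\qquad 2m=\sum_ie_i-bp-a.$$
Thus $|\lambda|+s=bp+2m-2$. Put $\F=\sO\oplus\sO(b)$ and
$\G=F^*\F\otimes\sO(m)$. Given $(P,\Lambda)$, let $\G'\subset\G$ be the
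subsheaf cut out by the conditions of Lemma \ref{parabolic}; it has degree
$-a$. A section $y$ of $\G$ is a pair $(h,g)$ of binary forms of degrees $m$
and $m+bp$. Its Wronskian $\Wr(y)=hg'-h'g$ is a form of degree $2m+bp-2$.

Let $Y$ be the scheme of triples $(P,\Lambda,y)$, where $P\in M_{0,n}$ is
normalized by fixing $P_1,P_2,P_3$, and $y$ is a nowhere vanishing section of
$\G'$ with $\Wr(y)\ne0$.
\end{notn}

The bundle $\G'$ has a nowhere vanishing section if and only if it is
$\sO\oplus\sO(-a)$, and the sub-bundle spanned by $y$ is horizontal if and
only if $\Wr(y)=0$. So the image of $Y$ in $M_{0,n}$ is the set of
configurations carrying a connection of type $(a,b)$.

The group $\Aut\F$ has dimension $\max\{b,1\}+3$. It acts freely on $Y$,
because $y$ and its derivative span $\G$ generically. If $a>0$, then $y$ is
determined by $(P,\Lambda)$ up to a scalar, so $Y/\Aut\F$ is the moduli space
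of configurations with a connection of type $(a,b)$. For $a=n-2$, this
quotient is the space $Z_b$ of Theorem \ref{main2}.

\begin{lem}\label{necessary}
If $Y$ is non-empty, then {\rm(i)--(iii)} of Theorem \ref{main1} hold. These
conditions are equivalent to $s\ge0$, $m\ge0$ and
$N(\lambda,1^s,\ell^b)>0$, respectively.
\end{lem}

\begin{proof}
The equivalences follow from the definitions and Lemma \ref{support}. Take a
point of $Y$. Since $h\ne0$, we have $m\ge0$. The form $\Wr(y)$ is divisible
by $W=\prod_i(x-P_i)^{\lambda_i}$ with quotient of degree $s$, so $s\ge0$.

Let $\#I+b=2r+1$. The maps $\F\to\sO(r)$ form a space of dimension at least
$2r-b+2=\#I+1$, so some non-zero map kills $\Lambda_i$ for all $i\in I$. It
takes $y$ to a form of degree $m+rp$, which is non-zero because
$\Wr(y)\ne0$. This form vanishes to order at least $e_i$ at $P_i$ for
$i\in I$. Hence $\sum_{i\in I}e_i\le m+rp$, which is (iii).
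\end{proof}

The following argument adapts Mochizuki's use of the Kodaira--Spencer map, as
presented in \cite[\S3]{O3}, to the case of a fixed kernel.

\begin{prop}\label{Ysmooth}
The scheme $Y$ is empty, or smooth of pure dimension $2n-1-a$. If $b>0$, the
locus where no $\Lambda_i$ is the fiber of $\sO(b)\subset\F$ is dense.
\end{prop}

\begin{proof}
The triple $(P,\Lambda,y)$ depends on $(n-3)+n+(2m+bp+2)$ parameters. Apart
from open conditions, it is subject to $\sum_ie_i=2m+bp+a$ equations, saying
that the image of $y$ in $\G/\G'$ is zero. Choose a coordinate in which the
$P_i$ are finite, and trivialize $\F$ over $\A^1$. Both assertions follow
once we show that the linearized equations map onto $\G/\G'$ even when the
$\Lambda_i$ are held constant.

Varying $y$ contributes the image of $H^0(\G)$. Let $T$ be the tangent sheaf.
Moving $P_i$ along $v\in T|_{P_i}$ contributes the class of the derivative
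$\nabla_vy$, which is globally well defined modulo $y$. The rule
$v\mapsto\nabla_vy$ gives a map of exact sequences
$$\begin{array}{ccccccccc}
0&\to&T(-\sum_iP_i)&\to&T&\to&\bigoplus_iT|_{P_i}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\G'/\sO y&\to&\G/\sO y&\to&\G/\G'&\to&0.
\end{array}$$
The left arrow is a map of line bundles, non-zero since $\Wr(y)\ne0$, so it
is surjective on $H^1$. Also $\bigoplus_{i\ge4}T|_{P_i}$ maps onto
$H^1(T(-\sum_iP_i))$. Therefore $\G/\G'$ is spanned by the images of
$\bigoplus_{i\ge4}T|_{P_i}$ and $H^0(\G/\sO y)$. Finally, $H^0(\G)$ maps onto
the latter space, because $H^1(\sO)=0$.
\end{proof}

\begin{prop}\label{compare}
Suppose that $s,m\ge0$. Every configuration in the image of the forgetful map
$X(\lambda,1^s,\ell^m)\to M_{0,n}$ carries a connection of type $(a,b)$. If
$s=0$ and $b>0$, then $X(\lambda,\ell^m)/S_m$ is isomorphic over $M_{0,n}$ to
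a dense open subset of $Z_b$.
\end{prop}

\begin{proof}
Take a point of $X(\lambda,1^s,\ell^m)$, with all points finite. Let $c$ and
$h$ be the monic polynomials vanishing at the $s$ points of weight $1$ and
the $m$ points of weight $\ell$. Then $cWh^{p-2}dx$ is exact, hence so is
$cW\,dx/h^2$. Integrating its partial fraction expansion term by term gives a
primitive $g/h$ with $\deg g\le m+bp$. The pair $y=(h,g)$ has no common zero,
and $\Wr(y)=cW$. Let $\Lambda_i$ be the line spanned by $y(P_i)$. Since
$e_i<p$, the function $g/h-(g/h)(P_i)$ vanishes to order $e_i$ at $P_i$. So
$(P,\Lambda,y)$ is a point of $Y$.

Now let $s=0$ and $b>0$. On $Y$, the form $\Wr(y)$ is a non-zero multiple of
$W$. Consider the dense open set of Proposition \ref{Ysmooth}. On this set
$h(P_i)\ne0$, since otherwise $\Wr(y)$ would vanish to order $e_i$ at $P_i$.
The roots of $h$ are then simple, because $\Wr(y)$ does not vanish at them.
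So $(P,h)$ defines a point of $X(\lambda,\ell^m)/S_m$. It determines $h$ up
to a scalar, and $g$ up to $g\mapsto\gamma g+\varphi(x^p)h$ with $\gamma\ne0$
and $\deg\varphi\le b$. This is exactly the action of $\Aut\F$. The two
constructions are mutually inverse, and both are given by regular formulas in
families.
\end{proof}

We will also use the following results of Mochizuki
\cite[\S I.4, Thm.~II.2.8, Thm.~IV.2.3]{Mo}. See \cite[\S\S2--3]{O3} for the
translation into connections, and \cite{W1} for another treatment.

\begin{thm}[Mochizuki]\label{moch}
Let $\Zb(\lambda)\to\Mb_{0,n}$ be the moduli scheme of dormant torally
indigenous bundles of radii $\alpha_i$. Over $M_{0,n}$, it parametrizes the
connections of type $(n-2,b)$, for all $b$ together.
\begin{itemize}
\item[(i)] It is finite and flat of degree $N(\lambda)$, and \'etale over the
totally degenerate curves.
\item[(ii)] It is a closed subscheme of a torsor under the logarithmic
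cotangent bundle of $\Mb_{0,n}$.
\item[(iii)] Over the boundary divisor of $J$, it is the disjoint union of
the schemes $\Zb(\lambda_J,\mu)\times\Zb(\lambda_{J^c},\mu)$ for even
$\mu\in\{0,\dots,\ell\}$.
\end{itemize}
\end{thm}

\section{Moving the Poles}\label{s-poles}

The dimension of $Y$ bounds its image in $M_{0,n}$ from above. To finish the
proof of Theorem \ref{main1}, we must show that the poles really move as
freely as this bound permits. We do so by making them collide two at a time.

\begin{prop}\label{image}
Let $\lambda\in\{0,\dots,\ell\}^n$ have even entries, with $n\ge3$, and let
$s,b,m\ge0$ satisfy \eqref{numerics}. Then the image of
$X(\lambda,1^s,\ell^m)$ in $M_{0,n}$ is non-empty, of dimension at least
$\min\{n-3,\,n+s-b-2\}$.
\end{prop}

\begin{proof}
The signature $\nu=(\lambda,1^s,\ell^m)$ has $\kappa=b+m$, so it is
admissible, of dimension $n+s-b-2$. By Corollary \ref{nonempty}, $X(\nu)$ is
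non-empty. This settles the case $n=3$, and we induct on $n$.

If $s=0$ and $b>0$, the map $X(\nu)\to M_{0,n}$ has finite fibers, by
Proposition \ref{compare} and Theorem \ref{moch}(i). The image then has
dimension $n-b-2$.

Otherwise Lemma \ref{moves} applies. In case (1), let $J$ consist of
$\lambda_1$, $\lambda_2$ and $m_1$ of the last $m$ entries. In case (2), let
it consist of $\lambda_1$, $\lambda_2$ and one of the $s$ entries $1$. The
lemma says that both pieces along $J$ are admissible. The second piece is
$$(\mu,R,1^s,\ell^{m-m_1})\qquad\text{or}\qquad(\mu,R,1^{s-1},\ell^m).$$
In both cases $\mu$ is even, and the piece satisfies the hypotheses of the
proposition with $n-1$ in place of $n$ and with the same value of $s-b$.

Let $B\subset\Mb_{0,n}$ be the image of $\Xb(\nu)$, which is the closure of
the image of $X(\nu)$. The divisor where $P_1$ and $P_2$ collide is a copy of
$\Mb_{0,n-1}$. By Corollary \ref{nonempty} and Proposition \ref{boundary},
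its intersection with $B$ contains the image of the variety of the second
piece. By induction, this intersection is non-empty, of dimension at least
$\min\{n-4,\,n+s-b-3\}$. No component of $B$ lies in the boundary, so
$\dim B$ is larger by at least one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Conditions (i)--(iii) are necessary by Lemma \ref{necessary}. If they hold,
then \eqref{numerics} holds with $s,m\ge0$. By Propositions \ref{compare} and
\ref{image}, the configurations carrying a connection of type $(a,b)$ form a
non-empty set of codimension at most
$$\max\{0,b-1-s\}=\max\{0,a+b+1-n\}.$$
On the other hand, Proposition \ref{Ysmooth} shows that $Y/\Aut\F$ has pure
dimension $2n-4-a-\max\{b,1\}$. So the codimension is at least $a+b+1-n$,
which proves equality.

The set is constructible, so it contains a general configuration exactly when
$a+b+1\le n$. By parity, this means $a+b\le n-2$. The general fiber of
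$Y/\Aut\F\to M_{0,n}$ then has pure dimension $n-1-a-\max\{b,1\}$.
\end{proof}

\section{The Two Divisors}\label{s-divisors}

From now on $a=n-2$, and $b\ge2$ is even, so that $s=0$ and $m=D-bp/2$. By
Theorem \ref{moch}, the map $Z_b\to M_{0,n}$ has finite fibers. Let $[Z_b]$
be the cycle on $\Mb_{0,n}$ obtained by adding the closures of the images of
the components of $Z_b$, each weighted by the degree of the component over
its image. It has codimension $b-1$, so its class is determined by its
intersection numbers with the strata of dimension $b-1$ \cite{Ke}.

\begin{prop}\label{classes}
Suppose that $m\ge0$, and let $\Mb_\Gamma$ be a stratum of dimension $b-1$.
Consider the labelings $\mu$ of the half-edges of $\Gamma$ by
$0,\dots,\ell$ such that the $i$th leg has label $\lambda_i$, and the two
labels on each edge add up to $\ell$. Write $\mu^v$ for the $n_v$ labels at a
vertex $v$, and put $m_v=\frac12\bigl(|\mu^v|+2-(n_v-2)p\bigr)$. Then
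\begin{equation}\label{class}
[Z_b]\cdot\Mb_\Gamma=\sum_\mu\prod_v
\frac{(m_v+n_v-3)!}{m_v!}\,N(\ell-\mu^v).
\end{equation}
Here $\ell-\mu^v$ is formed entry by entry, and the sum runs over the
labelings for which every $m_v$ is a non-negative integer.
\end{prop}

\begin{proof}
Let $\pi:\Mb_{0,n+m}\to\Mb_{0,n}$ forget the last $m$ points. Proposition
\ref{compare} gives $m!\,[Z_b]=\pi_*[\Xb(\lambda,\ell^m)]$. The class
$\pi^*[\Mb_\Gamma]$ is the sum of the strata obtained by distributing the $m$
extra legs among the vertices of $\Gamma$. There are $m!/\prod_vm_v!$
distributions placing $m_v$ legs at each $v$.

By Proposition \ref{boundary}, such a stratum contributes only if it is
allowed. The dimensions of its signatures $(\mu^v,\ell^{m_v})$ then add up to
zero. So by Lemma \ref{Xsmooth} it contributes only if all of them are zero,
which is the stated relation between $m_v$ and $\mu^v$. By Proposition
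\ref{count}, the contribution is $\prod_v(m_v+n_v-3)!\,N(\ell-\mu^v)$.

Conversely, take a labeling as in the statement. The tree has $n-2-b$ edges,
so $\sum_vm_v=m$. Induction from the leaves shows that the labels are the
residues attached to the resulting distribution. Dividing by $m!$ gives
\eqref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For (i), smoothness and the dimension follow from Proposition \ref{Ysmooth}.
As $b$ is even and $N(\lambda)>0$, Theorem \ref{main1} and Lemma
\ref{necessary} show that $Z_b$ is non-empty exactly when $m\ge0$. For
$n=b+2$, the number of points is \eqref{class} for the tree with one vertex.
Here $N(\ell-\lambda)=N(\lambda)$ because $n$ is even.

For (ii), the correspondence is bijective on a configuration exactly when all
its connections have $b=0$ \cite[Thm.~6.7]{O1}. It then also holds for
first-order deformations \cite[Prop.~6.8]{O1}. Let $Z$ be the reduced scheme
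underlying the part of $\Zb(\lambda)$ over $M_{0,n}$. It has pure dimension
$n-3$.

Regard a connection as a linear map between bundles of rank $2p$ on the
Frobenius twist. The local form in Lemma \ref{parabolic} shows that this map
has rank $2p-2$ at every point. So over $Z$ the kernels form a family of
vector bundles. The locus in $Z$ where they are unbalanced is locally the
zero set of one function, namely the determinant of the cohomology of the
twist of degree $-2$. All of its components therefore have dimension at least
$n-4$. By (i), the points with $b=2$ are dense in it. As $Z\to M_{0,n}$ is
finite, the image of this locus is the support of $\Theta$ in $M_{0,n}$. By
(i) again, it is empty exactly when $D<p$. In that case $N(\mu)$ and the
$N(\lambda_{I_j},\mu_j)$ can be non-zero only if $|\mu|\le|\lambda|\le2\ell$,
so the formula for $\Theta\cdot C$ is trivial.

If $D\ge p$, apply \eqref{class} to an F-curve. Its tree has one vertex of
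valence $4$, which we call the center, and all other vertices are trivalent.
The center contributes $N(\mu)\max\{0,|\mu|/2-\ell\}$. At a trivalent vertex,
let $\mu'''$ be the label pointing towards the center, and $\mu',\mu''$ the
other two. This vertex contributes $N(\mu',\mu'',\ell-\mu''')$, and the
condition on $m_v$ is automatic when this number is non-zero. Now
$\ell-\mu'''$ is the label on the opposite half-edge. So summing over the
labels on the $j$th branch gives $N(\lambda_{I_j},\mu_j)$, which proves the
formula for $\Theta\cdot C$. By \cite[Props.~2.7 and 4.2]{Fa}, the same
formula gives the degree on $C$ of the bundle of conformal blocks. The Picard
group of $\Mb_{0,n}$ is independent of the characteristic \cite{Ke}, so the
two classes agree.

For (iii), let $\Delta$ be the discriminant of the finite flat map
$\Zb(\lambda)\to\Mb_{0,n}$. Its support consists of the points with
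non-reduced fiber. It misses the totally degenerate curves by Theorem
\ref{moch}(i), so it is a divisor without boundary components.

First let $n=4$. By Theorem \ref{moch}(ii), $\Zb(\lambda)$ lies in a torsor
under a line bundle of degree $1$ on $\Mb_{0,4}$. It is cut out locally by a
monic polynomial of degree $N=N(\lambda)$, whose discriminant is a section of
the $N(N-1)$th power of that line bundle. So $\deg\Delta=N(N-1)$.

In general, Theorem \ref{moch}(iii) shows that the restriction of
$\Zb(\lambda)$ to $C$ is the disjoint union, over $\mu$, of
$\prod_jN(\lambda_{I_j},\mu_j)$ copies of $\Zb(\mu)$. Discriminants commute
with base change and add over disjoint unions, which gives the formula for
$\Delta\cdot C$. If $N(\lambda)=1$, the cover is an isomorphism and
$\Delta=0$. If $N(\lambda)\ge2$, Lemma \ref{two} provides a $C$ with
$\Delta\cdot C>0$.
\end{proof}

\begin{ex}
Let $p\equiv1\pmod4$ and $n=4$, and take every $\alpha_i=\frac{p-1}4$. Then
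$D=p$ and $N(\lambda)=\frac{p-1}2$. For the configuration $(0,1,z,\infty)$,
the divisor $\Theta$ is cut out by the coefficient of $x^{p-1}$ in
$\bigl(x(x-1)(x-z)\bigr)^{(p-1)/2}$, which is the Hasse invariant of the
Legendre curve. So the correspondence fails exactly at the supersingular
values of $z$. In this case Theorem \ref{main2}(i) is Igusa's theorem
\cite{Ig} that there are $\frac{p-1}2$ of them, all simple roots.
\end{ex}

\begin{rem}
When $a=n-2$, every component of the locus in Theorem \ref{main1} has the
stated codimension, because $Z_b\to M_{0,n}$ has finite fibers. For smaller
$a$, our argument finds the dimension of the locus but does not exclude
additional components of lower dimension. We also leave open whether two
different connections can be unbalanced along the same component of $\Theta$.
\end{rem}

\end{document}
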